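\documentclass[11pt,oneside]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[bookmarksnumbered]{hyperref}

\title{A Direct Construction of Stable $E$-Familiarisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\sset}{sSet}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\id}{Id}

\newcommand{\ccal}{\mathcal{C}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\gcal}{\mathcal{G}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dsmash}{\wedge^L}
\newcommand{\co}{\colon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
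\newtheorem{rmk}[theorem]{Remark}
\newtheorem*{thm}{Theorem}

\begin{document}

\begin{abstract}
\noindent Barnes and Roitzheim showed that a well-behaved stable model category has a universal localisation whose mapping spectra are $E$-local. We give a short proof that works in the homotopy category and needs no spectral replacement. It also removes two of their hypotheses.
\end{abstract}
\maketitle

\section*{Introduction}

Localising spectra at a homology theory $E_*$ keeps only the information that $E$ can see. By Lenhardt's theory of stable frames \cite{Len12}, the stable homotopy category $\Ho(\Sp)$ acts on the homotopy category of every stable model category $\ccal$,
\[
- \dsmash - \co \Ho(\ccal) \times \Ho(\Sp) \longrightarrow \Ho(\ccal).
\]
So one can ask whether this action depends only on the $E$-localisation of the spectrum. If it does, $\ccal$ is called \textbf{stably $E$-familiar}. Barnes and Roitzheim proved that there is a universal way to impose this condition, the \textbf{stable $E$-familiarisation} $\ccal_E$ \cite[Theorem 4.1]{BR15}. We give a simpler proof of their theorem in the following form, which is Theorem \ref{thm:main} below.

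\begin{thm}
Let $E$ be a spectrum and $\ccal$ a stable, left proper and cellular model category. Then $\ccal$ has a left Bousfield localisation $\ccal_E$ with these properties.
\begin{enumerate}
\item It is stable and stably $E$-familiar.
\item Its weak equivalences are the $T_\ccal$-equivalences, where
\[
T_\ccal = \{ X \dsmash f \mid X \in \ccal, \ f \text{ an $E$-equivalence of spectra} \}.
\]
\item Every left Quillen functor from $\ccal$ to a stably $E$-familiar model category is left Quillen on $\ccal_E$.
\end{enumerate}
\end{thm}

In \cite{BR15} it is also assumed that $\ccal$ is right proper and that its generating cofibrations have cofibrant domains.

The difficulty is that $T_\ccal$ is a proper class, whereas Hirschhorn's existence theorem for localisations requires a set. Barnes and Roitzheim first replace $\ccal$ by a spectral model category, consisting of symmetric spectra in simplicial objects of $\ccal$. This uses a separate theorem from \cite{BR14}. They then localise at a set of pushout-products, show that the result is again spectral, show that it is enriched in $E$-local spectra and identify its weak equivalences. Finally they transport all of this back to $\ccal$.

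We localise $\ccal$ itself, at the maps $G \dsmash t$. Here $G$ runs over the shifted cofibres of the generating cofibrations, and $t \co B \to B$ is a single $E$-equivalence that detects $E$-local spectra. A mapping telescope lets us take $B$ to be a wedge of shifted suspension spectra. For such a $B$ the functor $X \mapsto [X \dsmash B, Z]$ is represented by an explicit product. So if $t$ acts invertibly on it for each $X=G$, then it does so for all $X$, and the theorem follows. We rely on Hirschhorn's localisation theory, on Bousfield's generator for the $E$-acyclic spectra and on the basic theory of frames. The original proof rests on the same three inputs, and we use none of its intermediate results.

Testing locality on generators by means of a right adjoint is a known idea. It underlies Barwick's enriched localisations \cite{Bar10} and their generalisation by Guti\'errez and Roitzheim \cite[Section 2]{GR17}, which is the closest earlier argument. Both start from a Quillen bifunctor between combinatorial model categories, so they yield $\ccal_E$ only once a spectral model is available. For presentable $\infty$-categories the analogous construction is the tensor product with $E$-local spectra, see Carmeli, Schlank and Yanovski \cite[Section 5.2]{CSY21}. Applying that here would require a presentability theorem for $\ccal$ and a comparison with stable frames. Our contribution is to run the argument in $\Ho(\ccal)$, where the telescope supplies the only right adjoint that is needed.

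\subsection*{Organisation}
Sections \ref{sec:localisation} and \ref{sec:frames} state the results we quote and construct the map $t$. Section \ref{sec:main} proves the theorem. The last two sections are complements. In Section \ref{sec:spectral} we check that the set of maps used in \cite{BR15} gives the same model structure as ours. In Section \ref{sec:rigidity} we remove a step from the proof of the modular rigidity theorem of that paper.

\section{Bousfield localisation}\label{sec:localisation}

We write $\Sp$ for the stable model category of sequential spectra of simplicial sets, on which stable frames are defined, and $\sph^k$ for the sphere spectrum of dimension $k \in \mathbb{Z}$. Morphisms in a homotopy category are denoted by $[-,-]$ and homotopy function complexes by $\map(-,-)$, so that $\pi_0 \map(X,Y) = [X,Y]$.

\begin{definition}
Let $S$ be a class of maps in a model category $\ccal$. We call an object $Z$ \textbf{$S$-local} if $\map(s,Z)$ is a weak equivalence for all $s \in S$. We call a map $g$ an \textbf{$S$-equivalence} if $\map(g,Z)$ is a weak equivalence for all $S$-local $Z$. The \textbf{left Bousfield localisation} $L_S \ccal$, if it exists, is the model structure with the cofibrations of $\ccal$ and with the $S$-equivalences as weak equivalences.
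\end{definition}

These notions depend only on the isomorphism classes of the elements of $S$ as arrows of $\Ho(\ccal)$, so we may specify $S$ there. The following facts are Theorem 4.1.1, Proposition 3.3.18 and Proposition 17.4.16 of \cite{Hir03}.

\begin{theorem}[Hirschhorn]\label{thm:hirschhorn}
Let $S$ be a class of maps in $\ccal$, and let $F \co \ccal \to \ecal$ be a left Quillen functor with right adjoint $H$.
\begin{enumerate}
\item[(a)] If $\ccal$ is left proper and cellular and $S$ is a set, then $L_S \ccal$ exists, and its fibrant objects are the $S$-local fibrant objects of $\ccal$. Thus the right derived functor of the identity embeds $\Ho(L_S \ccal)$ in $\Ho(\ccal)$ as the full subcategory of $S$-local objects.
\item[(b)] If $L_S \ccal$ exists, then $F$ is left Quillen on $L_S \ccal$ if and only if $\LL F$ inverts the maps in $S$.
\item[(c)] There is a natural equivalence $\map(\LL F(X), Y) \simeq \map(X, \RR H(Y))$.
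\end{enumerate}
\end{theorem}

Fix a spectrum $E$. An \textbf{$E$-equivalence} is a map of spectra inducing an isomorphism on $E_*$. A spectrum is \textbf{$E$-local} if it is local for this class, and $L_E \Sp$ denotes the corresponding localisation. Its construction rests on the following result from \cite[Section 1]{Bou79}.

\begin{theorem}[Bousfield]\label{thm:bousfield}
There is a spectrum $A$ with $E_*(A)=0$ such that a spectrum $M$ is $E$-local if and only if $[\Sigma^k A, M]=0$ for all $k \in \mathbb{Z}$.
\end{theorem}

We restate this using only suspension spectra.

\begin{lemma}\label{lem:test}
There is an $E$-equivalence $t \co B \to B$ such that $M$ is $E$-local whenever $[t,M]$ is bijective, and such that
\[
B = \bigvee_\alpha \sph^{k_\alpha} \dsmash \Sigma^\infty K_\alpha
\]
for some integers $k_\alpha$ and pointed simplicial sets $K_\alpha$.
\end{lemma}

\begin{proof}
Let $A$ be as in Theorem \ref{thm:bousfield}, with spaces $A_n$. Like any spectrum, $A$ is weakly equivalent to the mapping telescope of its truncations
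\[
(A_0, \dots, A_n, \Sigma A_n, \Sigma^2 A_n, \dots) \simeq \sph^{-n} \dsmash \Sigma^\infty A_n .
\]
So $A$ is the cofibre of the self-map $t_0 = 1 - \mathrm{shift}$ of $\bigvee_n \sph^{-n} \dsmash \Sigma^\infty A_n$. Put $t = \bigvee_{k \in \mathbb{Z}} \Sigma^k t_0$. This is an $E$-equivalence because $E_*(A)=0$. If $[t,M]$ is bijective, then so is each $[\Sigma^k t_0, M]$, and the long exact sequence gives $[\Sigma^k A, M]=0$ for all $k$.
\end{proof}

\section{Stable frames}\label{sec:frames}

Let $\ccal$ be a stable model category. We identify a \textbf{stable frame} with the left Quillen functor $\Sp \to \ccal$ that it defines. The main result of \cite{Len12} reads as follows.

\begin{theorem}[Lenhardt]\label{thm:lenhardt}
Evaluation at $\sph^0$ is an equivalence from the category of stable frames, localised at the natural weak equivalences, to $\Ho(\ccal)$. Inverting this equivalence and taking derived functors gives a bifunctor $\dsmash$ which makes $\Ho(\ccal)$ a $\Ho(\Sp)$-module. Left Quillen functors between stable model categories induce module functors.
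\end{theorem}

We do not assume that this module structure is closed. Besides its associativity and unit isomorphisms, we use three properties.

\begin{itemize}
\item[(F1)] Up to isomorphism, the functors $X \dsmash -$ are exactly the derived functors of stable frames, $X$ being the value of the frame at $\sph^0$. The derived right adjoint is written $\RR\Map(X,-)$.
\item[(F2)] If $F$ is a left Quillen functor between stable model categories, then $\LL F(X \dsmash -) \cong \LL F(X) \dsmash -$.
\item[(F3)] For a pointed simplicial set $K$, the endofunctor $- \dsmash \Sigma^\infty K$ of $\Ho(\ccal)$ has a right adjoint $(-)^K$.
\end{itemize}

The first two are contained in Theorem \ref{thm:lenhardt}. For the third, note that precomposition with $\Sigma^\infty \co \sset_* \to \Sp$ is a functor from stable frames to cosimplicial frames which preserves weak equivalences and commutes with evaluation at the sphere. Hence $X \dsmash \Sigma^\infty K$ agrees, naturally in $X$, with Hovey's action of $K \in \Ho(\sset_*)$ on $X$. That action is closed \cite[Section 5.7]{Hov99}, which gives (F3).

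The next definition is from \cite[Definition 7.1]{BR11}.

\begin{definition}
A stable model category $\ccal$ is \textbf{stably $E$-familiar} if each stable frame $\Sp \to \ccal$ remains left Quillen on $L_E \Sp$.
\end{definition}

Recall that $T_\ccal$ consists of the maps $X \dsmash f$ with $X \in \ccal$ and $f$ an $E$-equivalence. The following lemma is a variant of \cite[Theorem 7.8]{BR11}.

\begin{lemma}\label{lem:criterion}
Let $\ccal$ be a stable model category.
\begin{enumerate}
\item[(a)] $\ccal$ is stably $E$-familiar if and only if every map in $T_\ccal$ is invertible in $\Ho(\ccal)$.
\item[(b)] An object $Z$ is $T_\ccal$-local if and only if $\RR\Map(X,Z)$ is $E$-local for all $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F1), these are parts (b) and (c) of Theorem \ref{thm:hirschhorn} applied to each stable frame.
\end{proof}

Since (a) is a condition on homotopy categories, it makes no difference to work with symmetric spectra instead, as is done in \cite{BR15}.

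\section{\texorpdfstring{$E$}{E}-Familiarisation via generators}\label{sec:main}

Let $\ccal$ be a stable, cofibrantly generated model category with generating cofibrations $I$. With $t$ as in Lemma \ref{lem:test}, define the sets
\[
\gcal = \{ \Sigma^k (V/U) \mid (U \to V) \in I, \ k \in \mathbb{Z} \},
\qquad
S = \{ G \dsmash t \mid G \in \gcal \}.
\]
We first show that $\gcal$ detects isomorphisms. This is the stable case of \cite[Theorem 7.3.1]{Hov99}, for which there is a short proof.

\begin{lemma}\label{lem:generators}
A map $p$ in $\Ho(\ccal)$ is invertible if $[G,p]$ is bijective for all $G \in \gcal$.
\end{lemma}

\begin{proof}
Let $Y$ be a fibrant and cofibrant model for the cone of $p$. As $\gcal$ is closed under shifts, $[G,Y]=0$ for all $G \in \gcal$. It suffices to show that $Y \to \ast$ has the right lifting property with respect to $I$, since then $Y \simeq \ast$.

Take $U \to V$ in $I$ and a map $u \co U \to Y$. The pushout $j \co Y \to Y' = Y \amalg_U V$ is a cofibration between cofibrant objects with cofibre $V/U$. The exact sequence
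\[
[Y',Y] \xrightarrow{\ j^* \ } [Y,Y] \longrightarrow [\Sigma^{-1}(V/U), Y] = 0
\]
gives a map $r \co Y' \to Y$ with $rj$ homotopic to $\id_Y$. Since $j$ is a cofibration and $Y$ is fibrant, the homotopy extension property lets us choose $r$ with $rj = \id_Y$. Then $V \to Y' \to Y$ extends $u$.
\end{proof}

We can now replace the class $T_\ccal$ by the set $S$.

\begin{proposition}\label{prop:key}
An object of $\ccal$ is $S$-local if and only if it is $T_\ccal$-local.
\end{proposition}

\begin{proof}
One direction holds because $S \subseteq T_\ccal$. For the other, let $Z$ be $S$-local and form the product
\[
W = \prod_\alpha \left( Z^{K_\alpha} \dsmash \sph^{-k_\alpha} \right)
\]
in $\Ho(\ccal)$. There are bijections, natural in $X \in \Ho(\ccal)$,
\begin{align*}
[X \dsmash B, Z]
& \cong \prod_\alpha \, [(X \dsmash \sph^{k_\alpha}) \dsmash \Sigma^\infty K_\alpha, Z] \\
& \cong \prod_\alpha \, [X \dsmash \sph^{k_\alpha}, Z^{K_\alpha}]
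\ \cong \ [X,W].
\end{align*}
The first uses associativity and the fact that the left adjoint $X \dsmash -$ preserves coproducts. The second is (F3). The third holds because $- \dsmash \sph^{k}$ and $- \dsmash \sph^{-k}$ are inverse equivalences.

By the Yoneda lemma, the natural endomorphism $[X \dsmash t, Z]$ corresponds to $[X,p]$ for some $p \co W \to W$. It is bijective for $X \in \gcal$ because $Z$ is $S$-local. So $p$ is invertible by Lemma \ref{lem:generators}, and
\[
[t, \RR\Map(X,Z)] \cong [X \dsmash t, Z]
\]
is bijective for every $X$. By Lemma \ref{lem:test} each $\RR\Map(X,Z)$ is $E$-local, so $Z$ is $T_\ccal$-local by Lemma \ref{lem:criterion}(b).
\end{proof}

\begin{theorem}\label{thm:main}
Let $\ccal$ be a stable, left proper and cellular model category. Then $\ccal_E = L_S \ccal$ exists and has these properties.
\begin{enumerate}
\item It is stable and stably $E$-familiar.
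\item Its weak equivalences are the $T_\ccal$-equivalences.
\item Every left Quillen functor $F \co \ccal \to \ecal$ with $\ecal$ stably $E$-familiar is left Quillen on $\ccal_E$.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence is Theorem \ref{thm:hirschhorn}(a). Classes with the same local objects have the same equivalences, so (2) follows from Proposition \ref{prop:key}.

For (1), we use that right derived functors of right Quillen functors commute with $\Omega$. In particular $\RR\Map(X,-)$ does. A spectrum $M$ is $E$-local if and only if $\Omega M$ is, so by Lemma \ref{lem:criterion}(b) an object $Z$ is $T_\ccal$-local if and only if $\Omega Z$ is. Thus the self-equivalence $\Omega$ of $\Ho(\ccal)$ restricts to a self-equivalence of the subcategory $\Ho(\ccal_E)$ of local objects. The embedding of this subcategory also commutes with $\Omega$, so the restriction is the loop functor of $\ccal_E$. Hence $\ccal_E$ is stable.

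The left derived functor $L \co \Ho(\ccal) \to \Ho(\ccal_E)$ of the identity is essentially surjective, and it inverts $T_\ccal$ by (2). By (F2) we have $L(X) \dsmash f \cong L(X \dsmash f)$, which is therefore invertible for every $E$-equivalence $f$. So $\ccal_E$ is stably $E$-familiar by Lemma \ref{lem:criterion}(a).

For (3), the map $\LL F(G \dsmash t) \cong \LL F(G) \dsmash t$ is invertible for each $G \in \gcal$, by (F2) and Lemma \ref{lem:criterion}(a). Now apply Theorem \ref{thm:hirschhorn}(b).
\end{proof}

\begin{rmk}
Apart from stability and cofibrant generation, the hypotheses on $\ccal$ were used only to quote Theorem \ref{thm:hirschhorn}(a). That statement also holds for left proper combinatorial model categories \cite[Theorem 4.7]{Bar10}. So Theorem \ref{thm:main} remains true with ``combinatorial'' in place of ``cellular''.
\end{rmk}

\section{Comparison with the spectral construction}\label{sec:spectral}

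The statement of \cite[Theorem 4.1]{BR15} names a particular localising set. We verify, without using that theorem, that this set also gives our $\ccal_E$.

The set is defined from a Quillen equivalence $F \co \ccal \to \dcal$ with right adjoint $H$, where $\dcal$ is a cofibrantly generated \textbf{spectral model category}, that is, a model category over symmetric spectra. Let $I_\dcal$ be its generating cofibrations and $J_E$ the generating acyclic cofibrations of $E$-local symmetric spectra. As in \cite{BR15}, both sets have cofibrant domains. Write $S' = I_\dcal \square J_E$ for the set of their pushout-products.

\begin{proposition}
In this situation, with $\ccal$ as in Theorem \ref{thm:main}, the localisation of $\ccal$ at $\RR H(S')$ is $\ccal_E$.
\end{proposition}

\begin{proof}
By (F2), the equivalence $\LL F$ matches $T_\ccal$ with $T_\dcal$ up to isomorphism. It also preserves homotopy function complexes. So it suffices to show that a fibrant $Z \in \dcal$ is $S'$-local if and only if it is $T_\dcal$-local. We claim that both conditions say that the fibration $Z^j$, formed with the cotensor of $\dcal$, is acyclic for all $j \in J_E$.

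For $i \in I_\dcal$, the map $\map(i \square j, Z)$ is modelled by the pullback-corner map of $i$ and $Z^j$ on simplicial mapping spaces, which is a Kan fibration. It is acyclic if $Z^j$ is. Conversely, if it is acyclic for all $i$, then surjectivity on vertices shows that $Z^j$ lifts against $I_\dcal$. This proves the claim for $S'$.

For cofibrant $X$, tensoring with $X$ gives a stable frame, so the mapping spectrum $\Map_\dcal(X,Z)$ of the enrichment models $\RR\Map(X,Z)$. If each $Z^j$ is acyclic, then by adjunction $\Map_\dcal(X,Z) \to \ast$ lifts against $J_E$, so this spectrum is $E$-local. Conversely, if it is $E$-local for all cofibrant $X$, then $[X,Z^j] \cong [j, \Map_\dcal(X,Z)]$ is always bijective, so $Z^j$ is a weak equivalence. By Lemma \ref{lem:criterion}(b), this proves the claim for $T_\dcal$.
\end{proof}

\section{Modular rigidity}\label{sec:rigidity}

The modular rigidity theorem \cite[Theorem 7.1]{BR15} is independent of the construction of $\ccal_E$. We state it as a property of the given equivalence $\Phi$, as in \cite{BR11}, which is the form that the proof in \cite{BR15} establishes. The argument below is that of Barnes and Roitzheim with one step left out: only one stable frame has to be localised, so we need not show that $\ccal$ is stably $E$-familiar.

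\begin{theorem}[Barnes--Roitzheim]
For a stable model category $\ccal$, an equivalence $\Phi \co \Ho(L_E \Sp) \to \Ho(\ccal)$ is isomorphic to the derived functor of a left Quillen equivalence if and only if it admits the structure of a $\Ho(\Sp)$-module functor.
\end{theorem}

\begin{proof}
The condition is necessary by Theorem \ref{thm:lenhardt}. Conversely, let $\Phi$ be a module functor and put $X = \Phi(\sph^0)$. By (F1), the localisation $L \co \Ho(\Sp) \to \Ho(L_E \Sp)$ is isomorphic to $\sph^0 \dsmash -$, so $\Phi \circ L \cong X \dsmash -$. Hence $X \dsmash -$ inverts $E$-equivalences, and a stable frame on $X$ gives a left Quillen functor $F \co L_E \Sp \to \ccal$ with $\LL F \circ L \cong \Phi \circ L$. Composing with the fully faithful right adjoint of $L$ gives $\LL F \cong \Phi$. In particular $F$ is a Quillen equivalence.
\end{proof}

\end{document}
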